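\documentclass[hidelinks,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\Lie}{\mathcal L}

\title{Regular $F$-manifolds and Nijenhuis operators\\ with a cyclic unity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Antonov and Konyaev proved that regular $F$-manifolds are the same objects as Nijenhuis manifolds with a cyclic unity. We give a short self-contained proof of this theorem.

When the nine terms of the Hertling--Manin condition are arranged in a square, the Nijenhuis torsion appears as its $2\times 2$ corner. This gives one implication. The same identity gives the converse, because the Hertling--Manin expression is a Hochschild cocycle, and a cocycle vanishes as soon as it vanishes on the generators of the algebra in one argument.
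\end{abstract}

\section{Introduction}

$F$-manifolds were introduced by Hertling and Manin \cite{hm}, who isolated an identity relating the multiplication on a Frobenius manifold to the commutator of vector fields. Arsie and Lorenzoni \cite{al} showed that multiplication by an Euler field of an $F$-manifold is a Nijenhuis operator, which links the subject to Nijenhuis geometry \cite{bkm}. David and Hertling \cite{dh} studied {\it regular} $F$-manifolds, those for which this operator has one Jordan block per eigenvalue.

Let $L$ be a Nijenhuis operator on a manifold $\mathsf M^n$. Following \cite{ak}, we call a vector field $e$ a {\it unity} for $L$ if
$$
\Lie_e L=\Id,
$$
where $\Lie$ denotes the Lie derivative. The unity is {\it cyclic} if $e,Le,\dots,L^{n-1}e$ are linearly independent at every point. The main theorem of Antonov and Konyaev \cite[Theorem 3.1]{ak} identifies such pairs $(L,e)$ with regular $F$-manifolds.

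Their proof, the only one we know of, treats the two implications by different means. In one direction it quotes the theorem of Arsie and Lorenzoni. In the other it quotes the fact that the Hertling--Manin expression is a tensor, derives the commutation relations $[L^ie,L^je]=(j-i)L^{i+j-1}e$, and verifies the axioms term by term on the fields $L^ie$.

The proof below needs neither of the quoted results, and it has no commutation relations to derive or to substitute. It consists of two observations:
\begin{itemize}
\item The Hertling--Manin expression is skew-symmetric in its two pairs of arguments, and it becomes the Nijenhuis torsion when one argument in each pair is the Euler field. Both facts are read off from the definition.
\item In the regular case, each differential axiom of an $F$-manifold needs to be tested only on the unity and the Euler field. This follows from one substitution in the linearised associativity law.
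\end{itemize}
The argument is the same in the smooth, real analytic and holomorphic categories. The letters $\xi,\eta,\zeta,\theta$ denote arbitrary local vector fields.

\section{Nijenhuis torsion and the Hertling--Manin condition}

An operator field $L$ is a {\it Nijenhuis operator} if its torsion
\begin{equation}\label{torsion}
\mathcal N_L(\eta,\theta)=[L\eta,L\theta]-L[L\eta,\theta]-L[\eta,L\theta]+L^2[\eta,\theta]
=\bigl(\Lie_{L\eta}L-L\,\Lie_\eta L\bigr)\theta
\end{equation}
is zero.

By a {\it multiplication} we mean a tensor field $a$ of type $(1,2)$ such that the operation $\xi\circ\eta=a(\xi,\eta)$ is commutative and associative and has a unity $e$. The operator $\eta\mapsto\xi\circ\eta$ is denoted by $\xi\circ$. Put $P_\xi=\Lie_\xi a$, that is,
\begin{equation}\label{P}
P_\xi(\zeta,\theta)=[\xi,\zeta\circ\theta]-\zeta\circ[\xi,\theta]-\theta\circ[\xi,\zeta],
\end{equation}
and define the {\it Hertling--Manin expression}
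\begin{equation}\label{H}
H_{\xi,\eta}=P_{\xi\circ\eta}-\xi\circ P_\eta-\eta\circ P_\xi .
\end{equation}
For fixed vector fields $\xi$ and $\eta$, both $P_\xi$ and $H_{\xi,\eta}$ are tensor fields of type $(1,2)$ by construction.

The first statement involves no integrability or regularity assumption.

\begin{Theorem}\label{t1}
Let $\circ$ be a multiplication, let $E$ be any vector field, and put $L=E\circ$. Then
\begin{align}
H_{\xi,\eta}(\zeta,\theta)&=-H_{\zeta,\theta}(\xi,\eta),\label{skew}\\
H_{E,\eta}(E,\theta)&=\mathcal N_L(\eta,\theta)\qquad\text{provided that }\Lie_EL=L.\label{corner}
\end{align}
\end{Theorem}

Both formulas are close to known facts. The skew-symmetry \eqref{skew} is implicit in the description of $F$-manifolds by Poisson brackets due to Hertling, Manin and Teleman \cite{hmt}. Formula \eqref{corner} is a compact form of the expansion used by Arsie and Lorenzoni \cite[Theorem 4.4]{al}, written without assuming $H=0$ so that it can be read in both directions.

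\section{Application to regular \texorpdfstring{$F$}{F}-manifolds}

As in \cite{ak}, we include the Euler field in the definition. Thus $(\mathsf M^n,\circ,e,E)$ is an {\it $F$-manifold} if $\circ$ is a multiplication with unity $e$ and
\begin{enumerate}
\item $H_{\xi,\eta}=0$ for all $\xi,\eta$ (the Hertling--Manin condition);\footnote{This is the identity of \cite{hm}, and it is the one verified in \cite{ak}. In the definition printed in the arXiv version of \cite{ak}, the commutator in the second term has its arguments interchanged.}
\item $P_E=a$ (the vector field $E$ is an Euler field).
\end{enumerate}
The $F$-manifold is {\it regular} if $L=E\circ$ is $\gl$-regular, that is, if $\Id,L,\dots,L^{n-1}$ are linearly independent at every point. Equivalently, $L$ has one Jordan block per eigenvalue.

We can now state the theorem of Antonov and Konyaev with the correspondence made explicit.

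\begin{Theorem}\label{t2}
On any manifold $\mathsf M^n$, the map
$$
(\circ,e,E)\longmapsto (L,e),\qquad L=E\circ,
$$
is a bijection from the set of regular $F$-manifold structures onto the set of Nijenhuis operators with a cyclic unity.
\end{Theorem}

\begin{Remark}
The statement is global, and the Jordan type of $L$ may change from point to point.
\end{Remark}

The construction of the multiplication from $(L,e)$, and the check that the unity of a regular $F$-manifold is a cyclic unity for $L$, follow \cite{ak}. That an infinitesimal deformation of an associative product is a Hochschild cocycle is classical \cite{g}. Propagating the vanishing of a tensor along $e,Le,L^2e,\dots$ is also a familiar device. It is used in \cite[Sections 2 and 3]{al2}, and in \cite[Theorem 2.10]{alpg} to recognise eventual identities on a given regular $F$-manifold. Our contribution is to apply this device, through the cocycle identity, to the Hertling--Manin expression itself, once in each pair of arguments. No result of these papers is assumed below.

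\section{Proof of Theorem \ref{t1}}

Expand the three summands of \eqref{H} by \eqref{P}, one in each row:
$$
H_{\xi,\eta}(\zeta,\theta)=
\begin{array}[t]{ll|l}
+\,[\xi\circ\eta,\zeta\circ\theta] & -\,\zeta\circ[\xi\circ\eta,\theta] & -\,\theta\circ[\xi\circ\eta,\zeta]\\[4pt]
-\,\xi\circ[\eta,\zeta\circ\theta] & +\,\xi\circ\zeta\circ[\eta,\theta] & +\,\xi\circ\theta\circ[\eta,\zeta]\\[4pt]
\hline
\rule{0pt}{14pt}-\eta\circ[\xi,\zeta\circ\theta] & +\,\eta\circ\zeta\circ[\xi,\theta] & +\,\eta\circ\theta\circ[\xi,\zeta].
\end{array}
$$
Interchanging the pairs $(\xi,\eta)$ and $(\zeta,\theta)$ transposes this square and reverses every commutator. This proves \eqref{skew}.

Now put $\xi=\zeta=E$. The upper left $2\times2$ block consists of the four terms of $\mathcal N_L(\eta,\theta)$, and the lower right entry is zero. The other two blocks add up to
$$
\theta\circ\bigl([E,L\eta]-L[E,\eta]\bigr)-\eta\circ\bigl([E,L\theta]-L[E,\theta]\bigr)
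=\theta\circ(\Lie_EL)\eta-\eta\circ(\Lie_EL)\theta .
$$
If $\Lie_EL=L$, this equals $\theta\circ E\circ\eta-\eta\circ E\circ\theta=0$, which proves \eqref{corner}. \qed

\section{Proof of Theorem \ref{t2}}

For any multiplication, formula \eqref{P} says that $P_\xi(\zeta,\cdot)=\Lie_\xi(\zeta\circ)-[\xi,\zeta]\circ$. Taking $\xi,\zeta\in\{e,E\}$ and writing $L=E\circ$, we get
\begin{equation}\label{table}
\begin{aligned}
P_e(e,\cdot)&=0, &\qquad P_e(E,\cdot)&=\Lie_eL-[e,E]\circ,\\
P_E(e,\cdot)&=[e,E]\circ, &\qquad P_E(E,\cdot)&=\Lie_EL .
\end{aligned}
\end{equation}

\subsection{From an \texorpdfstring{$F$}{F}-manifold to a Nijenhuis operator}

On an $F$-manifold we have $P_E=a$ and $P_e=-H_{e,e}=0$. Hence \eqref{table} gives
$$
\Lie_eL=[e,E]\circ{}=\Id,\qquad \Lie_EL=L,
$$
and then $\mathcal N_L=0$ by \eqref{corner}.

By associativity, $(L^ie)\circ{}=L^i$. A linear relation among $e,Le,\dots,L^{n-1}e$ at a point therefore gives the same relation among $\Id,L,\dots,L^{n-1}$. So in the regular case $e$ is a cyclic unity. The formulas $(L^ie)\circ{}=L^i$ and $E=Le$ then recover $\circ$ and $E$ from $(L,e)$, so the map in Theorem \ref{t2} is injective.

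\subsection{From a Nijenhuis operator to an \texorpdfstring{$F$}{F}-manifold}

Let $L$ be a Nijenhuis operator with a cyclic unity $e$; in particular, $L$ is $\gl$-regular. Put $E=Le$, and define a tensor field $a$ by $(L^ie)\circ{}=L^i$ for $0\le i<n$. Each operator $\xi\circ$ commutes with $L$ and sends $e$ to $\xi$. Hence, at every point,
$$
p(L)e\circ q(L)e=(pq)(L)e\qquad\text{for all polynomials }p,q .
$$
So $\circ$ is a multiplication with unity $e$, and $E\circ{}=L$. The conditions $\Lie_eL=\Id$ and $\mathcal N_L(e,\cdot)=0$, see \eqref{torsion}, give
\begin{equation}\label{eE}
[e,E]=(\Lie_eL)e=e,\qquad \Lie_EL=L\,\Lie_eL=L .
\end{equation}

Call a tensor field $Q$ of type $(1,2)$ a {\it cocycle} if
\begin{equation}\label{cocycle}
Q(\xi\circ\eta,\zeta)+Q(\xi,\eta)\circ\zeta=Q(\xi,\eta\circ\zeta)+\xi\circ Q(\eta,\zeta).
\end{equation}
The tensor $a$ is a cocycle by associativity. So is every $P_\theta$, as one sees by applying $\Lie_\theta$ to the tensor identity $a(a(\cdot,\cdot),\cdot)=a(\cdot,a(\cdot,\cdot))$. Condition \eqref{cocycle} is linear and is preserved by $Q\mapsto\theta\circ Q$, so every $H_{\xi,\eta}$ is a cocycle too.

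\begin{Lemma}\label{l1}
A cocycle $Q$ with $Q(e,\cdot)=Q(E,\cdot)=0$ is zero.
\end{Lemma}

\begin{proof}
For $\xi=E$, identity \eqref{cocycle} reads $Q(L\eta,\zeta)=LQ(\eta,\zeta)$. Thus $Q(L^ie,\zeta)=L^iQ(e,\zeta)=0$ for all $i$, and the vectors $L^ie$ span every tangent space.
\end{proof}

By \eqref{table} and \eqref{eE}, the lemma applies to $P_E-a$ and to $P_e$. Hence $E$ is an Euler field and $P_e=0$. Consequently $H_{e,\theta}=-\theta\circ P_e=0$, and \eqref{skew} gives
$$
H_{\xi,\eta}(e,\cdot)=0\qquad\text{for all }\xi,\eta .
$$
By the lemma, $H_{\xi,\eta}$ therefore vanishes whenever $H_{\xi,\eta}(E,\cdot)$ does. We use this twice. First, by \eqref{corner},
$$
H_{E,\eta}(E,\theta)=\mathcal N_L(\eta,\theta)=0,\qquad\text{so } H_{E,\eta}=0\text{ for all }\eta .
$$
Then, by \eqref{skew},
$$
H_{\xi,\eta}(E,\theta)=-H_{E,\theta}(\xi,\eta)=0,\qquad\text{so } H_{\xi,\eta}=0\text{ for all }\xi,\eta .
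$$
Thus $(\mathsf M^n,\circ,e,E)$ is a regular $F$-manifold, and the map in Theorem \ref{t2} sends it to $(L,e)$. \qed

\end{document}
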